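\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\udd}{\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{The stochastic flow of a parabolic equation\\ driven by a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a parabolic evolution equation with multiplicative jump noise generates a random dynamical system, assuming only that the noise coefficient is Lipschitz. If the small jumps are $p$-summable and the eigenvalues of the leading operator grow at least like $k^\gamma$ with $\gamma>p-1$, then the solutions form a compact, H\"older continuous, perfect cocycle. The proof treats a parameterised family of stochastic integrals as one random variable in a space of square integrable functions. The exponent is optimal: for the heat equation in dimension $d$ with $\alpha$-stable noise, all Lipschitz coefficients yield a random dynamical system if and only if $\alpha<1+2/d$. For the usual cylindrical L\'evy processes even a linear equation can fail to have a flow, however fast the eigenvalues grow.
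\end{abstract}

\section{Introduction}

A stochastic differential equation in $\R^n$ with Lipschitz coefficients and L\'evy noise can be solved for all initial values and initial times outside one null set; see Fujiwara and Kunita \cite{FK}. The resulting stochastic flow turns the equation into a random dynamical system, which is the starting point for the theory of Lyapunov exponents, invariant manifolds and attractors; see Arnold \cite{Arnold} and Kager and Scheutzow \cite{KS}. The construction rests on Kolmogorov's continuity criterion. This criterion breaks down when the initial value ranges over an infinite dimensional space, and examples by Skorohod \cite{Skorohod} and Mohammed \cite{Mohammed} show that the flow may then not exist. It is a long-standing problem to decide whether stochastic partial differential equations with nonlinear multiplicative noise generate random dynamical systems; see the introductions of \cite{HN} and \cite{MZZ}.

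The present article treats this problem for equations with jumps of the form
\begin{equation}\label{SEE}
\udd X(t)=A(X(t))\ud t+G(X(t-))\ud L(t).
\end{equation}
The operator $A$ is strongly monotone on a Gelfand triple $V\subseteq H\subseteq V^*$, the coefficient $G$ is Lipschitz on $H$, and $L$ is a L\'evy process in a Hilbert space, without Gaussian part and possibly without any moments. The answer depends on a balance between the activity of the small jumps and the eigenvalues $\lambda_k$ of the embedding $V\subseteq H$. If the small jumps are $p$-summable and $\lambda_k\ge ck^\gamma$ for some $\gamma>p-1$, then \eqref{SEE} generates a compact random dynamical system. For $\alpha$-stable noise this means $\gamma>\alpha-1$, and we show that the conclusion is false if $\gamma\le\alpha-1$.

Flows in infinite dimensions have mainly been obtained along two lines. The first one needs the noise to enter additively or linearly. It is followed by Flandoli \cite{Flandoli} and by Mohammed, Zhang and Zhao \cite{MZZ} for Wiener processes, and by Gess, Liu and Schenke \cite{GLS} for additive L\'evy noise. The second one uses pathwise solution theories. Examples are the works of Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GALS} and of Hesse and Neam\c{t}u \cite{HN} on rough evolution equations, of Fehrman, Gess and Gvalani \cite{FGG} on conservative noise, and the recent work of Esquivel and Weber \cite{EW} based on regularity structures. These concern continuous noise and regular coefficients; for instance, three bounded derivatives are assumed in \cite{HN}. Pathwise integration against a L\'evy process of infinite variation also needs more than a Lipschitz coefficient, already in $\R^n$; see Williams \cite{Williams}. For Lipschitz equations with jumps one knows continuous dependence on the initial value in the mean, see Marinelli, Pr\'ev\^ot and R\"ockner \cite{MPR}, but this does not give a common null set. We are not aware of an earlier construction of a flow for \eqref{SEE} with noise of infinite variation and a general Lipschitz coefficient.

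One estimate in our proof adopts the viewpoint of the stochastic Fubini theorem of Kumar and Riedle \cite{KR}, who in turn credit van Neerven and Veraar \cite{NV}. A stochastic integral depending on a parameter in a measure space $(S,\eta)$ is regarded there as a single random variable in $L^2_\eta(S;\R)$, so that integration over the parameter becomes an inner product. In \cite{KR} this random variable is paired with the constant function. Since the inner product is formed after $\omega$ is fixed, it may just as well be paired with the indicator function of a set that depends on the whole path of the noise. Thus the integral can be controlled at most points of any such set, at a price determined by the measure of the set. An anticipating choice of the initial value is precisely what has to be controlled in the construction of a flow.

We apply this to a family of solutions which receive finitely many impulses in their low modes, the parameter being the times and sizes of the impulses. By induction over the time scales we show that every solution of \eqref{SEE} is closely approximated by a set of these processes whose measure is not too small. The suitable impulse times are only known to form a set of positive Lebesgue measure, which is why a continuous parameter space is used. The jumps are handled by a threshold that moves with the time scale and the precision, and the optimal choice of this threshold produces the exponent $p-1$. Several ingredients are classical. Chaining with respect to a measure goes back to Garsia, Rodemich and Rumsey \cite{GRR}, and chaining for finite dimensional flows is developed by Scheutzow \cite{Scheutzow}. That finitely many modes determine a parabolic equation is due to Foia\c{s} and Prodi \cite{FP}, and corrections scaled to the current error are familiar from quantised control; see Brockett and Liberzon \cite{BL}.

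It is natural to ask whether $L$ may be a cylindrical L\'evy process in the sense of Applebaum and Riedle \cite{AR}, since well-posedness for such noise has recently been established by Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR}. We show that the answer is negative for the standard examples, and that no growth of the eigenvalues helps. The obstruction comes from exceptional initial times.

Section \ref{se.prelim} fixes the setting and recalls the solution theory. Section \ref{se.integral} contains the estimate for parameterised stochastic integrals, from which the flow is constructed in Section \ref{se.flow}. The two non-existence results are proved in Section \ref{se.non}.

\section{Preliminaries}\label{se.prelim}

Throughout, $U$ and $H$ are real separable Hilbert spaces, and $\mathcal L(U,H)$ carries the operator norm. We fix an orthonormal basis $(e_k)_{k\in\N}$ of $H$ and numbers $0<\lambda_1\le\lambda_2\le\cdots$ tending to infinity. The space $V$ consists of all $v\in H$ with
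\[
\|v\|_V^2:=\sum_{k=1}^\infty\lambda_k\scapro{v}{e_k}^2<\infty ,
\]
and the duality between $V^*$ and $V$ is also denoted by $\scapro{\cdot}{\cdot}$. We write $H_n$ for the span of $e_1,\dots,e_n$, $P_n$ for the orthogonal projection onto $H_n$, and $Q$ for the countable set of finite rational combinations of the basis vectors. The Lebesgue measure of $I\subseteq\R$ is $|I|$. A \emph{dyadic interval} is an interval $(k2^{-j},(k+1)2^{-j}]\subseteq(0,2]$ with $j,k\in\N_0$.

Let $\Omega$ be the set of c\`adl\`ag functions $\omega\colon\R\to U$ with $\omega(0)=0$, and let $\F$ be generated by the maps $L(t)(\omega)=\omega(t)$. Under the probability measure $P$, the process $L$ is a two-sided L\'evy process with L\'evy measure $\nu$. The shifts $\theta_r\omega=\omega(r+\cdot)-\omega(r)$ preserve $P$. We use the augmented filtration $(\F_t)$ generated by the increments of $L$ up to time $t$. The jump measure of $L$ is $N$, and $\tilde N$ is its compensated version. Our standing assumptions are the following.
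\begin{enumerate}
\item[(A)] $A\colon V\to V^*$ is hemicontinuous, and there are $c_A,K>0$ such that for $v,w\in V$,
\begin{align*}
\scapro{A(v)-A(w)}{v-w}&\le-c_A\|v-w\|_V^2+K\|v-w\|^2,\\
\|A(v)\|_{V^*}&\le K(1+\|v\|_V)(1+\|v\|)^K .
\end{align*}
\item[(G)] $G\colon H\to\mathcal L(U,H)$ is Lipschitz.
\item[(L)] $L$ has no Gaussian part, and $\nu_p:=\int_{\|u\|\le1}\|u\|^p\,\nu(\udd u)<\infty$ for some $p\in(1,2]$.
\end{enumerate}
Condition (L) with $p=2$ holds for every L\'evy measure. In Sections \ref{se.integral} and \ref{se.flow} we make three harmless normalisations. By rescaling the $\lambda_k$ we take $c_A=1$. By moving a constant factor from $G$ to $L$ we take the Lipschitz constant of $G$ to be at most $1/4$. By absorbing the drift of $L$ into $A$ we take
\[
\udd L(t)=\int_{\|u\|\le1}u\,\tilde N(\udd t,\udd u)+\int_{\|u\|>1}u\,N(\udd t,\udd u).
\]

A \emph{solution} of \eqref{SEE} is an adapted c\`adl\`ag process in $H$, with paths locally square integrable in $V$, which satisfies the integrated equation in $V^*$. For each bounded stopping time $\tau$ and each $\F_\tau$-measurable $H$-valued random variable $\xi$ there is a pathwise unique solution $X^{\tau,\xi}$ on $[\tau,\infty)$ with $X^{\tau,\xi}(\tau)=\xi$. For a deterministic initial time and bounded $\xi$ this is a special case of the main theorem of Brze\'zniak, Liu and Zhu \cite{BLZ}. The general case follows by a time shift and by partitioning $\Omega$. The same holds on any filtered probability space on which $L$ is a L\'evy process. Uniqueness and the strong Markov property of $L$ give
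\begin{equation}\label{eq.shift}
X^{\tau,x}(\tau+t)=X^{0,x}(t)\circ\theta_\tau\qquad\text{for all }t\ge0,\quad P\text{-a.s., for each }x\in H.
\end{equation}
Let $X$ and $Y$ be solutions, $D=X-Y$ and $\Gamma(t)=G(X(t-))-G(Y(t-))$. Between the jumps of $L$ of norm greater than one, the It\^o formula of Gy\"ongy and Krylov \cite{GK} reads
\begin{align}\label{eq.ito}
\udd\|D\|^2&=2\scapro{A(X)-A(Y)}{D}\ud t+2\int_{\|u\|\le1}\scapro{D(t-)}{\Gamma(t)u}\,\tilde N(\udd t,\udd u)\notag\\
&\qquad+\int_{\|u\|\le1}\|\Gamma(t)u\|^2\,N(\udd t,\udd u).
\end{align}

Cylindrical noise only appears at the end of Section \ref{se.non}. A \emph{cylindrical L\'evy process} in $U$ is a family of continuous linear maps $L(t)\colon U\to L^0_P(\Omega;\R)$ such that $(L(\cdot)u_1,\dots,L(\cdot)u_n)$ is a L\'evy process in $\R^n$ for all $u_1,\dots,u_n\in U$. The L\'evy measure of this process is the image of a cylindrical measure $\mu$ under $u\mapsto(\scapro{u}{u_1},\dots,\scapro{u}{u_n})$; see \cite{AR}.

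\section{Parameterised Stochastic Integrals}\label{se.integral}

Let $(S,\mathcal S,\eta)$ be a countably generated probability space. We regard $L$ as a L\'evy process on $(S\times\Omega,\eta\otimes P)$, with respect to the augmentation of the filtration $(\mathcal S\otimes\F_t)$. Given a predictable $U$-valued process $f$ on this space with $\|f\|\le1$, we consider
\begin{equation}\label{eq.M}
M(\sigma,t):=\int_0^t\int_{\|u\|\le1}\scapro{f(\sigma,r)}{u}\,\tilde N(\udd r,\udd u),\qquad\sigma\in S,\ t\ge0.
\end{equation}
Processes on $S\times\Omega$ are always taken jointly measurable. For an interval $I$ we put
\[
\osc_I M(\sigma):=\sup_{s,t\in\bar I}|M(\sigma,t)-M(\sigma,s)|,\qquad
b(I):=\sum_{t\in I}\|\Delta L(t)\|\,\1_{\{|I|^{1/p}<\|\Delta L(t)\|\le1\}}.
\]
The quantity $b(I)$ collects the jumps that are unusually large for an interval of this length. It does not depend on the parameter.

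\begin{thm}\label{th.integral}
For $P$-almost every $\omega$ there is a constant $C$ with the following properties.
\begin{enumerate}[{\rm(a)}]
\item For every $y\ge1$ there is a set $E_y\in\mathcal S$ with $\eta(E_y)\le e^{-y}$ such that
\[
\osc_I M(\sigma)\le C\Big(2^{-i}(y+i+j)+(1+i)\,2^{i(p-1)-j}\Big)+b(I)
\]
for all $\sigma\notin E_y$, all $i,j\in\N_0$ and all dyadic intervals $I$ of length $2^{-j}$.
\item If $s\in\R$ and $(I_k)$ is a family of disjoint dyadic intervals with $I_k\subseteq(s,s+4|I_k|]$ for all $k$, then $\sum_k b(I_k)\le C$.
\end{enumerate}
\end{thm}

Two lemmas prepare the proof. The first one deals with the jumps above a threshold, and the second one with those below it.

\begin{lemma}\label{le.count}
For almost every $\omega$ there is a constant $C$ such that, for every interval $I$ and every $k\in\N$, the process $L$ has at most $Ck(1+2^{kp}|I|)$ jumps in $I\cap(0,2]$ with norm in $(2^{-k},1]$.
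\end{lemma}

\begin{proof}
Cover $(0,2]$ by at most $3\cdot2^{kp}$ consecutive intervals of length $2^{-kp}$. Since $\nu(\{2^{-k}<\|u\|\le1\})\le\nu_p2^{kp}$, the number of jumps in question in each of them is Poisson distributed with mean at most $\nu_p$. It exceeds $3k$ with probability at most $e^{2\nu_p-3k}$. As $\sum_k4^ke^{-3k}<\infty$, the Borel--Cantelli lemma shows that all these numbers are bounded by $Ck$. It remains to note that $I$ meets at most $2+2^{kp}|I|$ of the intervals.
\end{proof}

Let $M_i$ be defined as in \eqref{eq.M} with the domain of integration $\{\|u\|\le2^{-i}\}$. For a dyadic interval $I$ with left endpoint $a$ set
\[
\xi_{I,i}:=\Big(2^i\sup_{t\in I}|M_i(t)-M_i(a)|-\nu_p2^{ip}|I|\Big)^+,\qquad
\Xi:=\sup_{I,\,i\in\N_0}2^{-i}|I|\exp(\xi_{I,i}/4)\ge1.
\]

\begin{lemma}\label{le.L2}
The family $(\Xi(\sigma):\sigma\in S)$ defines a random variable in $L^2_\eta(S;\R)$.
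\end{lemma}

\begin{proof}
For $\|u\|\le2^{-i}$ the function $g=\pm2^i\scapro{f}{u}$ satisfies $|g|\le1$, and hence $e^g-1-g\le g^2\le2^{ip}\|u\|^p$. The process
\[
\exp\Big(\pm2^i\big(M_i(t)-M_i(a)\big)-\int_a^t\int_{\|u\|\le2^{-i}}(e^g-1-g)\,\nu(\udd u)\ud r\Big),\qquad t\ge a,
\]
is a positive local martingale on $S\times\Omega$ starting at one. The maximal inequality for supermartingales gives $(\eta\otimes P)(\xi_{I,i}>y)\le2e^{-y}$ for $y>0$, so that the integral of $\exp(\xi_{I,i}/2)$ over $S\times\Omega$ is at most $3$. By Fubini's theorem,
\[
E\big[\|\Xi\|^2_{L^2_\eta(S;\R)}\big]\le3\sum_{I,\,i}4^{-i}|I|^2<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.integral}]
Fix $\omega$ such that Lemma \ref{le.count} applies and $\Xi\in L^2_\eta(S;\R)$. We may also assume that for $\eta$-almost all $\sigma$, each $M-M_i$ is the sum of its finitely many jumps minus its compensator. Let $E_y:=\{\Xi>e^{y/2}\|\Xi\|\}$, where the norm is that of $L^2_\eta(S;\R)$. This set depends on the whole path $\omega$, but its indicator function can be paired with $\Xi$:
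\[
e^{y/2}\|\Xi\|\,\eta(E_y)\le\scapro{\Xi}{\1_{E_y}}_{L^2_\eta(S;\R)}\le\|\Xi\|\,\eta(E_y)^{1/2}.
\]
Hence $\eta(E_y)\le e^{-y}$. We add the above null set to $E_y$. For $\sigma\notin E_y$ and $|I|=2^{-j}$, the definition of $\Xi$ gives $\xi_{I,i}(\sigma)\le C(y+i+j)$, and therefore
\[
\osc_IM_i(\sigma)\le C2^{-i}(y+i+j)+2\nu_p2^{i(p-1)-j}.
\]
Since $\|f\|\le1$ and $\int_{2^{-i}<\|u\|\le1}\|u\|\,\nu(\udd u)\le\nu_p2^{i(p-1)}$, we also have
\[
\osc_I(M-M_i)(\sigma)\le\nu_p2^{i(p-1)-j}+b(I)+\sum_{t\in I}\|\Delta L(t)\|\,\1_{\{2^{-i}<\|\Delta L(t)\|\le|I|^{1/p}\}}.
\]
Sort the jumps in the last sum into the classes $2^{-k}<\|\Delta L(t)\|\le2^{1-k}$ with $k\le i$. A class only occurs if $2^{kp}|I|>1$, and then it has at most $Ck2^{kp-j}$ members by Lemma \ref{le.count}. As $p>1$, the sum is at most $Ci\,2^{i(p-1)-j}$. This proves (a).

In (b), consider a jump of the $k$-th class which contributes to $b(I)$ for an interval $I$ of the family. Its time $t$ satisfies $0<t-s\le4|I|\le4\|\Delta L(t)\|^p\le16\cdot2^{-kp}$. By Lemma \ref{le.count} there are at most $Ck$ such jumps altogether. The sum in (b) is thus bounded by $C\sum_kk2^{1-k}$, whatever the value of $s$.
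\end{proof}

\section{Stochastic Flow}\label{se.flow}

We now return to equation \eqref{SEE}.

\begin{defn}\label{de.rds}
A \emph{semiflow} is a family $(\Phi_{s,t})_{s\le t}$ of continuous maps from $H$ to $H$ such that $\Phi_{s,s}=\mathrm{Id}$, $\Phi_{r,t}\circ\Phi_{s,r}=\Phi_{s,t}$ for $s\le r\le t$, and each $t\mapsto\Phi_{s,t}(x)$ is c\`adl\`ag. Equation \eqref{SEE} \emph{generates a random dynamical system} if there are a shift invariant set $\Omega_0\subseteq\Omega$ with $P$-null complement and semiflows $\Phi^\omega$, $\omega\in\Omega_0$, such that:
\begin{enumerate}[(i)]
\item for all $s\in\R$ and $x\in H$, the process $\Phi_{s,\cdot}(x)$ is indistinguishable from $X^{s,x}$;
\item $\Phi^{\theta_r\omega}_{s,t}=\Phi^\omega_{s+r,t+r}$ for all $\omega\in\Omega_0$, $r\in\R$ and $s\le t$;
\item $(t,\omega,x)\mapsto\Phi^\omega_{0,t}(x)$ is measurable, where $\Omega_0$ carries the trace of $\F$.
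\end{enumerate}
\end{defn}

In this case $\varphi(t,\omega):=\Phi^\omega_{0,t}$ is a perfect cocycle, that is, $\varphi(s+t,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega)$ for all $s,t\ge0$ and all $\omega\in\Omega_0$.

\begin{thm}\label{th.flow}
Assume {\rm(A)}, {\rm(G)} and {\rm(L)}, and suppose that
\begin{equation}\label{eq.eigen}
\lambda_k\ge ck^\gamma\quad\text{for all }k\in\N,\text{ with some }c>0\text{ and }\gamma>p-1.
\end{equation}
Then \eqref{SEE} generates a random dynamical system. Moreover, for every $\omega\in\Omega_0$:
\begin{enumerate}[{\rm(a)}]
\item for each $\beta\in(0,1)$ and $R>0$ there is $C$ such that $\|\Phi^\omega_{s,t}(x)-\Phi^\omega_{s,t}(y)\|\le C\|x-y\|^\beta$ whenever $-R\le s\le t\le R$ and $\|x\|,\|y\|\le R$;
\item for $s<t$, the map $\Phi^\omega_{s,t}$ takes bounded sets to relatively compact sets.
\end{enumerate}
\end{thm}

\begin{example}\label{ex.heat}
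Let $\mathcal O\subseteq\R^d$ be a bounded smooth domain, $H=L^2(\mathcal O)$ and $V=H^1_0(\mathcal O)$. By Weyl's law, $\lambda_k$ is comparable to $k^{2/d}$. Let $U$ be continuously embedded in $L^\infty(\mathcal O)$, and let $F,g\colon\R\to\R$ be Lipschitz. Theorem \ref{th.flow} applies to
\[
\udd X(t)=\big(\Delta X(t)+F(X(t))\big)\ud t+g(X(t-))\ud L(t)
\]
as soon as $p<1+2/d$. The Laplacian may be replaced by $\operatorname{div}a(\nabla X)$ for any strongly monotone Lipschitz map $a\colon\R^d\to\R^d$.
\end{example}

\begin{example}
In Example \ref{ex.heat} with $d=1$, every L\'evy measure is admissible, and so is the Allen--Cahn drift $F(r)=r-r^3$. For $d=2$ every $\alpha$-stable process with $\alpha<2$ is admissible. The Cauchy process and the normal inverse Gaussian process satisfy (L) for all $p\in(1,2]$. They are admissible in every dimension, although their paths have infinite variation.
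\end{example}

The proof of Theorem \ref{th.flow} occupies the rest of this section. We start by reducing the distance of two solutions to an integral of the form \eqref{eq.M}. For adapted c\`adl\`ag processes $X$ and $Y$ on $[0,\infty)$, define $D$ and $\Gamma$ as in \eqref{eq.ito} and let
\begin{equation}\label{eq.f}
f(t):=\frac{\Gamma^*(t)D(t-)}{\|D(t-)\|^2},\qquad w(I):=K|I|+\sum_{t\in I}\|\Delta L(t)\|^2,
\end{equation}
with $0/0:=0$. Then $\|f\|\le1$. Let $M$ be the integral of $f$ as in \eqref{eq.M}.

\begin{lemma}\label{le.difference}
Suppose that $X$ and $Y$ solve \eqref{SEE} on $[\tau,\tau')$ for stopping times $\tau\le\tau'$. Then, almost surely,
\begin{equation}\label{eq.difference}
\|D(t)\|\le\|D(s)\|\exp\Big(M(t)-M(s)+w((s,t])-\int_s^tq(r)\ud r\Big)
\end{equation}
for all $\tau\le s\le t<\tau'$ and all bounded measurable functions $q\ge0$ with $q\|D\|^2\le\|D\|_V^2$ almost everywhere on $[s,t]$.
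\end{lemma}

\begin{proof}
Define
\[
R(t):=2M(t)+\sum_{0<r\le t}\frac{\|\Gamma(r)\Delta L(r)\|^2}{\|D(r-)\|^2}\,\1_{\{\|\Delta L(r)\|\le1\}}.
\]
At a jump of $R$ we have $1+\Delta R=\|D(t-)+\Gamma(t)\Delta L(t)\|^2/\|D(t-)\|^2\ge9/16$. The stochastic exponential $\mathcal E$ of $R$ is therefore strictly positive, and $\mathcal E(t)/\mathcal E(s)\le\exp(R(t)-R(s))$ because $1+z\le e^z$. Between the jumps of $L$ of norm greater than one, \eqref{eq.ito} becomes
\[
\udd\|D\|^2=2\scapro{A(X)-A(Y)}{D}\ud t+\|D(t-)\|^2\ud R .
\]
By variation of constants, $\|D\|^2/\mathcal E$ is absolutely continuous there, with derivative
\[
2\scapro{A(X)-A(Y)}{D}/\mathcal E\le2(K-q)\|D\|^2/\mathcal E .
\]
At a jump of norm greater than one, $\mathcal E$ is continuous and $\|D\|$ grows at most by the factor $1+\|\Delta L\|/4\le\exp(\|\Delta L\|^2)$. Gronwall's lemma, applied for fixed $\omega$, gives \eqref{eq.difference}.
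\end{proof}

Next we construct a parameter space $(S,\eta)$ and processes $Z^\sigma$, $\sigma\in S$. The space is a disjoint union of countably many atoms and countably many continuous components.

The atoms are the pairs $\sigma=(s,x)$ with a dyadic rational $s\in[0,1]$ and $x\in Q$. For these, $Z^\sigma:=X^{s,x}$ on $[s,\infty)$ and $Z^\sigma:=0$ before time $s$.

There is a continuous component $S_{J,m}$ for each $m\in\N$ and each dyadic interval $J$ of length $2^{-j-1}$, $j\in\N_0$. Split $J$ into consecutive intervals $J_1,\dots,J_{20m}$ of equal length $(40\cdot2^jm)^{-1}$. Let $n\ge1$ be the smallest integer with $\lambda_{n+1}\ge80\cdot2^jm$. Then $n\le C(2^jm)^{1/\gamma}$ by \eqref{eq.eigen}. Let $\pi$ be the probability measure on $H_n$ which gives mass $1/2$ to the origin, and otherwise is the equally weighted mixture of the uniform distributions on the centred balls of radii $e^{i+1}$ for the integers $|i|\le3m$. If $e^{-3m}\le y\le e^{3m}$ and $v\in H_n$ satisfies $\|v\|\le y$, then a comparison of volumes with $i=\lceil\log y\rceil$ gives
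\begin{equation}\label{eq.ball}
\pi\big(\{z:\|z-v\|\le y/4\}\big)\ge\frac{(4e^2)^{-n}}{2(6m+1)}\ge\frac{30^{-n}}{14m}.
\end{equation}
The elements of $S_{J,m}$ are the sequences $\sigma=(u_i,z_i)_{i\le20m}$ with $u_i\in J_i$ and $z_i\in H_n$. On $S_{J,m}$, the measure $\eta$ is $4^{-j-3}m^{-2}$ times the law under which all coordinates are independent, $u_i$ is uniform on $J_i$, and $z_i$ has distribution $\pi$. These masses add up to less than one. We distribute the remainder over the atoms so that each has positive mass.

For $\sigma\in S_{J,m}$, the process $Z^\sigma$ receives the impulse $z_i$ at time $u_i$. More precisely, let $Z_1$ vanish up to the left endpoint of $J$ and solve \eqref{SEE} from there. If $z_i=0$, let $Z_{i+1}:=Z_i$. Otherwise $Z_{i+1}$ equals $Z_i$ before $u_i$, and afterwards it is the solution starting from $Z_i(u_i)+z_i$ at time $u_i$. Each step is carried out on the product of $\Omega$ with the space of the coordinates used so far, where $u_i$ is a stopping time. Thus $Z_i$ is a jointly measurable function of $\omega$ and $(u_k,z_k)_{k<i}$. We put $Z^\sigma:=Z_{20m+1}$.

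A parameter $\sigma$ is called \emph{free after $t$} if it is an atom $(s,x)$ with $s\le t$, or if it lies in some $S_{J,m}$ with $J\subseteq(0,t]$. In both cases $Z^\sigma$ solves \eqref{SEE} on $[t,\infty)$. Finally, we define $\kappa(j,m):=C_1m(2^jm)^{1/\gamma}$. The bound on $n$ allows us to choose the constant $C_1\ge1$ such that
\begin{equation}\label{eq.kappa}
4^{-j-3}m^{-2}\Big(\frac{30^{-n}}{28m}\Big)^{20m}\ge2e^{-\kappa(j,m)}\qquad\text{for all }j\in\N_0,\ m\in\N.
\end{equation}
We shall often use that $\kappa(j,m)\ge m$ and $\kappa(j,2m)=2\kappa(j+1,m)\ge2\kappa(j,m)$.

For $(\sigma,\sigma')\in S\times S$, let $M(\sigma,\sigma',\cdot)$ be the integral obtained from \eqref{eq.f} with $X=Z^\sigma$ and $Y=Z^{\sigma'}$. It is constructed on $S\times S\times\Omega$. We write
\[
\rho(I;\sigma,\sigma'):=\osc_IM(\sigma,\sigma')+w(I),\qquad v(I):=b(I)+w(I).
\]
The next lemma is the only place where the relation between $\gamma$ and $p$ is used.

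\begin{lemma}\label{le.exceptional}
There is $\epsilon\in(0,1)$ such that for almost every $\omega$ there are a constant $C_2$ and measurable sets $E(j,m)\subseteq S\times S$, $j\in\N_0$, $m\in\N$, with
\[
(\eta\otimes\eta)(E(j,m))\le e^{-\kappa(j,m)}
\]
and the following properties. If $(\sigma,\sigma')\notin E(j,m)$, then
\begin{equation}\label{eq.rho}
\rho(I;\sigma,\sigma')\le C_2m^{1-\epsilon}2^{-\epsilon j}+v(I)
\end{equation}
for all dyadic intervals $I$ of length $2^{-j}$ or $2^{-j-1}$. Furthermore, no impulse time of $\sigma$ or $\sigma'$ is a jump time of $L$, and $Z^\sigma-Z^{\sigma'}$ satisfies \eqref{eq.difference} between the impulses, once both processes have started. Lastly, $\sum_kv(I_k)\le C_2$ for each family $(I_k)$ as in Theorem \ref{th.integral}{\rm(b)}, and in particular $v(I)\le C_2$ for each dyadic interval $I$.
\end{lemma}

\begin{proof}
Choose $a$ with $1/\gamma<a<1/(p-1)$ and write $\Lambda=2^jm$. Apply Theorem \ref{th.integral} on $S\times S$ with $y=\kappa(j,m)$ and $i=\lceil a\log_2\Lambda\rceil$. Since $2^{-j}=m/\Lambda$ and $i+j+1\le C(1+\log\Lambda)\le C\Lambda^{1/\gamma}$, we obtain outside $E_y$ that
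\[
\osc_IM(\sigma,\sigma')-b(I)\le Cm\Big(\Lambda^{1/\gamma-a}+(1+\log\Lambda)\Lambda^{a(p-1)-1}\Big)\le Cm\Lambda^{-\epsilon}
\]
for a deterministic $\epsilon\in(0,1)$. This is \eqref{eq.rho}. The assertion on the impulse times fails only on an $\eta\otimes\eta$-null set, as $L$ has countably many jumps. For almost every $\omega$ the same is true of \eqref{eq.difference}, by Lemma \ref{le.difference} on $S\times S\times\Omega$ and Fubini's theorem. Let $E(j,m)$ be the union of $E_y$ and these null sets. The last claim follows from Theorem \ref{th.integral}(b) and $w((0,2])<\infty$.
\end{proof}

The next three lemmas are deterministic. We fix $\omega$ as in Lemma \ref{le.exceptional} and an integer $\ell\ge3$ with $C_2(m^{1-\epsilon}+1)\le m/100$ for all $m\ge\ell$. Then, for $m\ge\ell$, \eqref{eq.rho} implies
\begin{equation}\label{eq.small}
\rho(I;\sigma,\sigma')\le m/100\qquad\text{if }(\sigma,\sigma')\notin E(j,m)\text{ and }|I|\in\{2^{-j},2^{-j-1}\}.
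\end{equation}
We also fix a dyadic rational $s\in[0,1]$ and put
\[
t_j:=2^{-j}(\lceil2^js\rceil+1),\qquad I_j:=(t_{j+1},t_j],\qquad j\in\N_0.
\]
Then $t_j\downarrow s$ and $s+1\le t_0\le2$. Each $I_j$ is a dyadic interval of length $2^{-j}$ or $2^{-j-1}$, and $I_j\subseteq(s,s+4|I_j|]$. Consequently, $\sum_jv(I_j)\le C_2$.

Let $X=Z^{\sigma_X}$ for an atom $\sigma_X$ which is free after $s$, and define
\[
B_j(m):=\big\{\sigma\in S:\ \sigma\text{ is free after }t_j,\ \|Z^\sigma(t_j)-X(t_j)\|\le e^{-m}\big\}.
\]
We call $X$ \emph{traceable at $t_j$} if $\eta(B_j(m))\ge e^{-\kappa(j,m)}$ for all integers $m\ge\ell$. Since $\sigma_X\in B_j(m)$, this holds for all large $j$. The aim is to pass from $j+1$ to $j$, and thereby to lose all dependence on the mass of the atom.

\begin{lemma}\label{le.chain}
If $X$ is traceable at $t_{j+1}$, then for each $m\ge\ell$ the set
\[
T_X(m):=\Big\{\sigma\in B_{j+1}(2m):\ \sup_{t\in\bar I_j}\|Z^\sigma(t)-X(t)\|\le e^{-m}\Big\}
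\]
satisfies $\eta(T_X(m))\ge e^{-\kappa(j,4m)}$.
\end{lemma}

\begin{proof}
Let $m_i:=2^{i+1}m$, and choose $k\ge1$ with $\eta(\{\sigma_X\})\ge e^{-\kappa(j+1,m_k)}$. Put $A_i:=B_{j+1}(m_i)$ for $0\le i<k$ and $A_k:=\{\sigma_X\}$. Draw $\sigma_0,\dots,\sigma_k$ independently, where $\sigma_i$ has the law of $\eta$ conditioned on $A_i$. We have
\[
\eta(A_i)\eta(A_{i+1})\ge e^{-2\kappa(j+1,2m_i)}=e^{-\kappa(j,4m_i)},
\]
so $(\sigma_i,\sigma_{i+1})$ lies in $E(j,8m_i)$ with probability at most $e^{\kappa(j,4m_i)-\kappa(j,8m_i)}\le e^{-4m_i}$. With probability at least $1/2$, this happens for no $i<k$. In that case \eqref{eq.difference} with $q=0$ and \eqref{eq.small} yield
\[
\sup_{\bar I_j}\|Z^{\sigma_0}-X\|\le\sum_{i<k}\sup_{\bar I_j}\|Z^{\sigma_i}-Z^{\sigma_{i+1}}\|\le\sum_{i\ge0}2e^{-m_i}e^{m_i/4}\le4e^{-3m/2}\le e^{-m}.
\]
Hence $\eta(T_X(m))\ge\frac12\eta(A_0)\ge\frac12e^{-\kappa(j,4m)/2}\ge e^{-\kappa(j,4m)}$.
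\end{proof}

\begin{lemma}\label{le.growth}
There is a constant $C_3$, depending only on $C_2$ and $\epsilon$, such that if $X$ and $Y$ are traceable at $t_i$ for all $i>j$, then
\[
\sup_{t\in[s,t_j]}\|X(t)-Y(t)\|\le\exp\big(C_3\ell^{1-\epsilon}\big)\big(\|X(s)-Y(s)\|+7e^{-\ell}\big).
\]
\end{lemma}

\begin{proof}
Let $d_i:=\sup_{[s,t_i]}\|X-Y\|$. Fix $i\ge j$ and apply Lemma \ref{le.chain} on $I_i$ with $m=\ell+i$. The set $T_X(m)\times T_Y(m)$ has measure at least $e^{-\kappa(i,8m)}$, so it contains a pair $(\sigma,\sigma')\notin E(i,16m)$. On $\bar I_i$, the processes $Z^\sigma$ and $Z^{\sigma'}$ are within $e^{-m}$ of $X$ and $Y$, respectively. By \eqref{eq.difference} and \eqref{eq.rho},
\[
d_i\le\exp\Big(16C_2(\ell+i)^{1-\epsilon}2^{-\epsilon i}+v(I_i)\Big)\big(d_{i+1}+4e^{-\ell-i}\big).
\]
The exponents add up to at most $C_3\ell^{1-\epsilon}$, and $\sum_i4e^{-\ell-i}\le7e^{-\ell}$. Since $d_i\to\|X(s)-Y(s)\|$ by right continuity, iterating the inequality proves the claim.
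\end{proof}

\begin{lemma}\label{le.track}
If $X$ is traceable at $t_{j+1}$ and $\sup_{\bar I_j}\|X\|\le e^\ell$, then $X$ is traceable at $t_j$.
\end{lemma}

\begin{proof}
Fix $m\ge\ell$ and let $J:=(a,t_j]\subseteq I_j$ with $a:=t_j-2^{-j-1}$. We have $\eta(T_X(2m))\ge e^{-\kappa(j,8m)}$, whereas $E(j,32m)$ has measure at most $e^{-4\kappa(j,8m)}$. By Fubini's theorem there is $\sigma'\in T_X(2m)$ for which the section
\[
E':=\{\sigma\in S:(\sigma',\sigma)\in E(j,32m)\}
\]
satisfies $\eta(E')\le e^{-\kappa(j,m)}$. We construct many parameters in $S_{J,m}$ whose processes approach $Z^{\sigma'}$.

Given $(u_k,z_k)_{k<i}$, put $D_i:=Z^{\sigma'}-Z_i$ and
\[
F_i:=\Big\{t\in J_i:\ e^{-3m}\le\|D_i(t)\|\le e^{3m},\ \ \|P_nD_i(t)\|^2\ge\tfrac12\|D_i(t)\|^2\Big\}.
\]
If $|F_i|\ge|J_i|/2$, we call $(u_i,z_i)$ admissible if $u_i\in F_i$ and $\|z_i-P_nD_i(u_i)\|\le\|D_i(u_i)\|/4$. If $|F_i|<|J_i|/2$, we call $(u_i,z_i)$ admissible if $z_i=0$. By \eqref{eq.ball}, the admissible pairs have probability at least $30^{-n}/(28m)$ in either case. Let $\mathcal A\subseteq S_{J,m}$ be the set of parameters which are admissible at each step. Then \eqref{eq.kappa} gives $\eta(\mathcal A)\ge2e^{-\kappa(j,m)}$, and thus $\eta(\mathcal A\setminus E')\ge e^{-\kappa(j,m)}$. It suffices to show that $\mathcal A\setminus E'\subseteq B_j(m)$.

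Let $\sigma\in\mathcal A\setminus E'$ and $D:=Z^{\sigma'}-Z^\sigma$. By \eqref{eq.small} we have $\rho(J;\sigma',\sigma)\le m$. In a step with $|F_i|\ge|J_i|/2$, we have $D(u_i-)=D_i(u_i)$ and
\begin{equation}\label{eq.impulse}
\|D(u_i)\|^2=\|(\mathrm{Id}-P_n)D_i(u_i)\|^2+\|P_nD_i(u_i)-z_i\|^2\le\tfrac9{16}\|D(u_i-)\|^2 .
\end{equation}
So no impulse increases $\|D\|$, and \eqref{eq.difference} gives
\begin{equation}\label{eq.nogrowth}
\|D(t)\|\le e^m\|D(r)\|\qquad\text{for }a\le r\le t\le t_j.
\end{equation}
As $\|D(a)\|=\|Z^{\sigma'}(a)\|\le2e^m$, it follows that $\|D\|\le e^{3m}$ on $J$. We claim that $\|D(t_j)\|\le e^{-2m}$. If $\|D(r)\|<e^{-3m}$ for some $r\in J$, this follows from \eqref{eq.nogrowth}. Assume therefore that $\|D\|\ge e^{-3m}$ on $J$. In a step with $|F_i|<|J_i|/2$ we have $D=D_i$ on $J_i$, and on $J_i\setminus F_i$,
\[
\|D\|_V^2\ge\lambda_{n+1}\|(\mathrm{Id}-P_n)D\|^2\ge\tfrac12\lambda_{n+1}\|D\|^2\ge|J_i|^{-1}\|D\|^2 .
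\]
Choosing $q=|J_i|^{-1}$ on this set in \eqref{eq.difference} yields a factor of at most $e^{-1/2}$. Each of the other steps yields a factor of at most $3/4$ by \eqref{eq.impulse}. Thus each of the $20m$ steps contributes at most $e^{-1/4}$, and
\[
\|D(t_j)\|\le\|D(a)\|\,e^{\rho(J;\sigma',\sigma)}e^{-5m}\le2e^{-3m}\le e^{-2m}.
\]
This proves the claim. Since $\sigma'\in T_X(2m)$, we obtain $\|Z^\sigma(t_j)-X(t_j)\|\le2e^{-2m}\le e^{-m}$, that is, $\sigma\in B_j(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.flow}]
\emph{Step 1: a uniform estimate.} Fix $\omega$ as above and let $R_0:=\sup_{[0,2]}\|X^{0,0}\|$. Every sufficiently large integer $\ell$ satisfies, besides the earlier requirement,
\[
\eta(\{(0,0)\})\ge e^{-\ell}\qquad\text{and}\qquad R_0+\exp\big(C_3\ell^{1-\epsilon}\big)\big(e^{\ell/2}+R_0+7\big)\le e^\ell .
\]
These conditions do not involve $s$. By the first one, $X^{0,0}$ is traceable at every $t_j$. Let $x\in Q$ with $\|x\|\le e^{\ell/2}$, and suppose that $X^{s,x}$ is traceable at $t_i$ for all $i>j$, which is true for large $j$. Lemma \ref{le.growth} with $Y=X^{0,0}$ and the second condition give $\|X^{s,x}\|\le e^\ell$ on $[s,t_j]$. By Lemma \ref{le.track}, $X^{s,x}$ is then traceable at $t_j$. By downward induction it is traceable at all $t_j$. Another application of Lemma \ref{le.growth} shows that
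\begin{equation}\label{eq.uniform}
\sup_{[s,s+1]}\|X^{s,x}\|\le e^\ell,\qquad
\sup_{[s,s+1]}\|X^{s,x}-X^{s,y}\|\le\exp\big(C_3\ell^{1-\epsilon}\big)\big(\|x-y\|+7e^{-\ell}\big)
\end{equation}
for all large $\ell$, all dyadic $s\in[0,1]$ and all $x,y\in Q$ of norm at most $e^{\ell/2}$. For small $\|x-y\|$ we may take $\ell=\lceil\log(1/\|x-y\|)\rceil$. Hence $x\mapsto X^{s,x}|_{[s,s+1]}$ is bounded and $\beta$-H\"older on bounded subsets of $Q$ for each $\beta<1$, uniformly in $s$.

Moreover, the set $\{X^{s,x}(t_j):x\in Q,\ \|x\|\le e^{\ell/2}\}$ is totally bounded for each $j$. Indeed, points of this set at mutual distance greater than $2e^{-m}$ have disjoint sets $B_j(m)$, so there are at most $e^{\kappa(j,m)}$ of them. By \eqref{eq.shift}, all this holds almost surely for dyadic $s\in[k,k+1]$ and every integer $k$.

\emph{Step 2: dyadic initial times.} For dyadic $s\in\R$ and $t\in[s,s+1]$, let $\phi_{s,t}\colon H\to H$ be the continuous extension of $x\mapsto X^{s,x}(t)$ from $Q$. For $t\in[s+k,s+k+1]$ with $k\in\N$, let $\phi_{s,t}:=\phi_{s+k,t}\circ\phi_{s,s+k}$. The functions $t\mapsto\phi_{s,t}(x)$ are c\`adl\`ag. On bounded sets the maps $\phi_{s,t}$ are bounded and $\beta$-H\"older for each $\beta<1$, uniformly for bounded $s$ and $t$. For every $\F_s$-measurable $\xi$ we have
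\begin{equation}\label{eq.subst}
\phi_{s,t}(\xi)=X^{s,\xi}(t)\qquad\text{for all }t\ge s,\quad P\text{-a.s.}
\end{equation}
It suffices to check this on $[s,s+1]$. If $\xi$ takes values in $Q$, it follows from uniqueness. In general choose $Q$-valued, $\F_s$-measurable $\xi_n\to\xi$. Then $X^{s,\xi_n}\to X^{s,\xi}$ uniformly on $[s,s+1]$ in probability by Lemma \ref{le.difference}, because Doob's inequality bounds the supremum of the martingale in \eqref{eq.difference} in $L^2$, uniformly in $n$.

Applying \eqref{eq.subst} with $\xi=X^{s,x}(r)$ for $x\in Q$, we find that almost surely $\phi_{s,t}=\phi_{r,t}\circ\phi_{s,r}$ for all dyadic $s\le r$ and all $t\ge r$. Taking $r=t_j\le t$ and using Step 1, we see that $\phi_{s,t}$ maps bounded sets to relatively compact sets if $t>s$.

\emph{Step 3: arbitrary initial times.} We claim that almost surely, for all $s\in\R$ and $x\in H$,
\begin{equation}\label{eq.right}
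\lim_{\delta\downarrow0}\ \sup\big\{\|\phi_{r,t}(x)-x\|:\ s\le r\le t\le s+\delta,\ r\text{ dyadic}\big\}=0.
\end{equation}
By equicontinuity it is enough to consider a fixed $x\in Q$. For $k,n\in\N$ define $\tau_0:=-k$ and
\[
\tau_{i+1}:=\inf\big\{t>\tau_i:\|X^{\tau_i,x}(t)-x\|>1/n\big\}\wedge(\tau_i+1).
\]
By \eqref{eq.shift}, the increments $\tau_{i+1}-\tau_i$ are independent, identically distributed and strictly positive, so $\tau_i\to\infty$. For dyadic $r$ with $\tau_i\le r\le t<\tau_{i+1}$, \eqref{eq.subst} gives $X^{\tau_i,x}(t)=\phi_{r,t}(X^{\tau_i,x}(r))$. If also $t\le k$, then
\[
\|\phi_{r,t}(x)-x\|\le\|\phi_{r,t}(x)-\phi_{r,t}(X^{\tau_i,x}(r))\|+1/n\le Cn^{-1/2}+1/n,
\]
where $C$ depends only on $\omega$, $x$ and $k$. Every $s\in[-k,k)$ lies in some $[\tau_i,\tau_{i+1})$, and \eqref{eq.right} follows.

For dyadic $r\le r'\le t$ we have $\phi_{r,t}(x)-\phi_{r',t}(x)=\phi_{r',t}(\phi_{r,r'}(x))-\phi_{r',t}(x)$. By \eqref{eq.right} and the H\"older bound, the limit
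\[
\Psi_{s,t}(x):=\lim_{r\downarrow s,\ r\text{ dyadic}}\phi_{r,t}(x)
\]
thus exists for every real $s$, locally uniformly in $t>s$, and it equals $\phi_{s,t}(x)$ if $s$ is dyadic. Put $\Psi_{s,s}:=\mathrm{Id}$. The maps $\Psi_{s,t}$ satisfy (a). The function $t\mapsto\Psi_{s,t}(x)$ is c\`adl\`ag, where right continuity at $s$ follows from \eqref{eq.right}. For real $s<r<t$, take dyadic $s'\in(s,r)$ and $r'\in(r,t)$ in $\phi_{s',t}=\phi_{r',t}\circ\phi_{s',r'}$. Letting first $r'\downarrow r$ and then $s'\downarrow s$, we obtain $\Psi_{s,t}=\Psi_{r,t}\circ\Psi_{s,r}$ by equicontinuity. So $\Psi$ is a semiflow. It satisfies (b), since $\Psi_{s,t}=\phi_{r,t}\circ\Psi_{s,r}$ for dyadic $r\in(s,t)$. For fixed real $s$ and $x\in H$, letting $r\downarrow s$ in $X^{s,x}(t)=\phi_{r,t}(X^{s,x}(r))$ shows that $\Psi_{s,\cdot}(x)$ is indistinguishable from $X^{s,x}$.

\emph{Step 4: perfection.} We argue in the spirit of \cite{KS}. The construction works for all $\omega$ in a set of full measure in $\F$. Setting $\Psi^\omega_{s,t}:=\mathrm{Id}$ outside this set, we obtain a jointly measurable function of $(s,t,\omega,x)$. By \eqref{eq.shift}, for each $s$ we have almost surely $\Psi^\omega_{s,s+t}=\Psi^{\theta_s\omega}_{0,t}$ for all $t\ge0$. Let $\Omega_0$ be the set of all $\omega$ for which there is a semiflow $\Phi$ satisfying (a), (b) and
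\begin{equation}\label{eq.perfect}
\Phi_{s,s+t}=\Psi^{\theta_s\omega}_{0,t}\quad\text{for all }t\ge0,\qquad\text{for Lebesgue-almost all }s.
\end{equation}
By Fubini's theorem, almost every $\omega$ belongs to $\Omega_0$, with $\Phi=\Psi^\omega$. For any semiflow satisfying (a), the function $s\mapsto\Phi_{s,t}(x)$ is right continuous on $(-\infty,t)$, because $\Phi_{s,t}(x)=\Phi_{r,t}(\Phi_{s,r}(x))$. Hence \eqref{eq.perfect} determines $\Phi$ uniquely, and we denote it by $\Phi^\omega$. If $\omega\in\Omega_0$ and $r\in\R$, then $(\Phi^\omega_{s+r,t+r})_{s\le t}$ has the required properties for $\theta_r\omega$. So $\Omega_0$ is shift invariant, and (i) and (ii) of Definition \ref{de.rds} hold. Finally, (iii) follows from the formula
\[
\Phi^\omega_{0,t}(x)=\lim_{n\to\infty}n\int_0^{1/n}\Psi^{\theta_s\omega}_{0,t-s}(x)\ud s,\qquad t>0,\ \omega\in\Omega_0.\qedhere
\]
\end{proof}

\section{Non-existence of the flow}\label{se.non}

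In this section $A$ is the linear operator with $Ae_k=-\lambda_ke_k$, and we write $x_k=\scapro{x}{e_k}$. We first show that the exponent in \eqref{eq.eigen} cannot be lowered, even for one-dimensional noise and a fixed initial time. The mechanism is that the high modes of the initial value can store a list of the time intervals on which the noise will increase.

\begin{thm}\label{th.counter}
Let $L$ be a real symmetric $\alpha$-stable process with $\alpha\in(1,2)$, and suppose that $\lambda_k\le C_0k^{\alpha-1}$ for all $k\in\N$. Then there are a bounded Lipschitz function $g\colon H\to\R$ and a compact set $\mathcal K\subseteq H$ such that the solutions of
\begin{equation}\label{eq.counter}
\udd X(t)=AX(t)\ud t+g(X(t-))e_1\ud L(t)
\end{equation}
have the following property: for no $t>0$ does $(X^{0,x}(t):x\in\mathcal K)$ have a continuous modification.
\end{thm}

\begin{cor}\label{co.heat}
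Let $A$ be the Dirichlet Laplacian on a bounded smooth domain $\mathcal O\subseteq\R^d$, and let $L$ be a real symmetric $\alpha$-stable process with $\alpha\in(0,2)$. Equation \eqref{SEE} generates a random dynamical system for every Lipschitz map $G\colon L^2(\mathcal O)\to L^2(\mathcal O)$ if and only if $\alpha<1+2/d$.
\end{cor}

\begin{proof}
The eigenvalues are comparable to $k^{2/d}$. If $\alpha<1+2/d$, apply Theorem \ref{th.flow} with $p\le2$ such that $\max\{1,\alpha\}<p<1+2/d$. Otherwise apply Theorem \ref{th.counter}.
\end{proof}

\begin{remark}
The coefficient in \eqref{eq.counter} is not a composition operator. We do not know whether the particular equations of Example \ref{ex.heat} can fail to have a flow for $\alpha\ge1+2/d$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th.counter}]
For $j\in\N$ let $s_j:=2^{-j(\alpha-1)}$ and $\mathcal B_j:=\{k\in\N:2^j<k\le2^{j+1}\}$. Then $\lambda_ks_j\le2C_0$ for $k\in\mathcal B_j$. Split $(s_{j+1},s_j]$ into $2^j$ consecutive intervals $I_k$, $k\in\mathcal B_j$, of length $h_j=c\,2^{-j\alpha}$, where $c=1-2^{1-\alpha}$. Let $\chi_k$ be the symmetric tent function of height one supported on $\bar I_k$. The Lipschitz function
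\[
T(x):=-\lambda_2^{-1}\log\big(\min\{\max\{x_2,e^{-\lambda_2}\},1\}\big)
\]
will serve as a clock. With a constant $\Theta>0$ to be chosen below, define $g:=\Theta\sum_{k\ge3}g_k$, where
\[
g_k(x):=\chi_k(T(x))\,\min\{1,e^{2C_0}2^j|x_k|\}\,\min\{|x_1|,4^{-j}\}\qquad\text{for }k\in\mathcal B_j .
\]
The first two factors are bounded by one and have Lipschitz constants at most $C4^j$. The third one is bounded by $4^{-j}$ and has Lipschitz constant one. So the $g_k$ have a common Lipschitz constant. At each point at most one of them is non-zero, and hence $g$ is bounded and Lipschitz.

Let $\mathcal K$ be the compact set of all $x$ with $|x_k|\le2/k$ for every $k$. For $J\in\N$ and digits $d_k\in\{0,1\}$ which vanish for $k>2^{J+1}$, consider the two points of $\mathcal K$ given by
\begin{equation}\label{eq.points}
\bar x=e_2+\sum_{j\le J}\sum_{k\in\mathcal B_j}2^{-j}d_ke_k,\qquad x=\bar x+4^{-J-1}e_1 .
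\end{equation}
There are countably many such pairs. For both initial values, all coordinates except the first one decay deterministically. In particular, $T(X(t))=\min\{t,1\}$, and the second factor of $g_k(X(t))$ equals $d_k$ on $I_k$. The first coordinate of $X^{0,\bar x}$ vanishes identically. The process $y(t):=e^{\lambda_1t}\scapro{X^{0,x}(t)}{e_1}$ is constant outside the intervals $I_k$ with $d_k=1$. On such an interval, with $k\in\mathcal B_j$, it satisfies
\begin{equation}\label{eq.linear}
\udd y(t)=\Theta\chi_k(t)y(t-)\ud L(t)\qquad\text{as long as }0<y\le4^{-j}.
\end{equation}
Up to the first violation of this constraint, $y$ is therefore a product of stochastic exponentials. This holds outside one null set for all pairs \eqref{eq.points}, so we may choose the digits depending on $\omega$.

Let $Y_k(t):=h_j^{-1/\alpha}\int_0^t\chi_k\ud L$ for $k\in\mathcal B_j$. Call $k$ \emph{good} if $Y_k(1)\ge1$, $\sup_t|Y_k(t)|\le R$ and $\sum_t|\Delta Y_k(t)|^2\le R$. These events are independent, and by scaling they have a common probability $p_0$. We fix $R\ge1$ so large that $p_0>0$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $\mathcal B_j$ contains at least $p_02^{j-1}$ good indices for all large $j$. Put $\delta_j:=\Theta h_j^{1/\alpha}=\Theta c^{1/\alpha}2^{-j}$, and let $j$ be so large that $\delta_jR\le1/2$. We have $z-z^2\le\log(1+z)\le z$ for $|z|\le1/2$. For good $k$, the stochastic exponential of $\delta_jY_k$ thus stays in $(0,2]$, and its final value is at least $e^{\delta_j/2}$. We choose $\Theta$ such that
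\begin{equation}\label{eq.four}
\exp\big(p_02^{j-1}\delta_j/2\big)=\exp\big(p_0\Theta c^{1/\alpha}/4\big)\ge4 .
\end{equation}

Fix $t>0$. For almost every $\omega$ there is $j_0$ such that $s_{j_0}\le t$ and the above statements hold for all $j\ge j_0$. Given $J\ge j_0$, we select the digits in chronological order, starting with $\mathcal B_J$. For $j_0\le j\le J$ and $k\in\mathcal B_j$, let $d_k=1$ if $k$ is good and $y<4^{-j}/2$ at the left endpoint of $I_k$. Let $d_k=0$ in all other cases. We claim that
\[
4^{-j}/2\le y(s_j)\le4^{-j}\qquad\text{for }j=J+1,J,\dots,j_0.
\]
This is clear for $j=J+1$. If it holds for $j+1$, then $y$ enters $(s_{j+1},s_j]$ with a value in $[4^{-j}/8,4^{-j}/4]$. By the choice of the digits it stays in $(0,4^{-j}]$, so that \eqref{eq.linear} applies throughout. If it did not reach the level $4^{-j}/2$ at an endpoint of one of the intervals, all good indices would be used, which contradicts \eqref{eq.four}. Once this level is reached, $y$ remains constant until $s_j$. This proves the claim.

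As $y$ is constant after $s_{j_0}$, we have found for every $J\ge j_0$ a pair \eqref{eq.points} with
\[
\|x-\bar x\|=4^{-J-1}\qquad\text{and}\qquad\|X^{0,x}(t)-X^{0,\bar x}(t)\|\ge e^{-\lambda_1t}4^{-j_0}/2 .
\]
So $x\mapsto X^{0,x}(t)$ is almost surely not uniformly continuous on a fixed countable subset of the compact set $\mathcal K$. This rules out a continuous modification.
\end{proof}

We finally turn to cylindrical noise. Let $U$ be the closed span of $e_2,e_3,\dots$, let $L$ be a cylindrical L\'evy process in $U$ with cylindrical L\'evy measure $\mu$, and let $L_k$ be a c\`adl\`ag version of $L(\cdot)e_k$. The formula $G(x)u:=\scapro{x}{u}e_1$ defines a bounded linear map from $H$ into the Hilbert--Schmidt operators from $U$ to $H$. For $x\in H_n$ only finitely many of the $L_k$ enter \eqref{SEE}, and the solution is
\begin{equation}\label{eq.explicit}
X^{0,x}(t)=\sum_{k=1}^ne^{-\lambda_kt}x_ke_k+\sum_{k=2}^nx_k\Big(\int_0^te^{-\lambda_1(t-r)-\lambda_kr}\ud L_k(r)\Big)e_1 .
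\end{equation}
Condition \eqref{eq.cyl} below, for a single value of $c$, is used in \cite[Section 5]{KR} to exclude c\`adl\`ag paths for additive noise. The last step of our proof follows the argument given there, which is based on Liu and Zhai \cite{LZ}.

\begin{thm}\label{th.cyl}
Suppose that for every $c>0$,
\begin{equation}\label{eq.cyl}
\lim_{n\to\infty}\mu\Big(\Big\{u\in U:\sum_{k=2}^n\scapro{u}{e_k}^2>c\Big\}\Big)=\infty .
\end{equation}
Then, for almost every $\omega$, there is no semiflow $\Phi$ with $\Phi_{0,t}(x)=X^{0,x}(t)(\omega)$ for all $x\in Q$ and $t\in[0,1]$. In particular, the equation does not generate a random dynamical system, whatever the eigenvalues $\lambda_k$ are.
\end{thm}

\begin{example}
Condition \eqref{eq.cyl} holds if the $L_k$ are independent copies of a symmetric $\alpha$-stable process, since the measure in \eqref{eq.cyl} is then proportional to $n-1$. It also holds for the canonical $\alpha$-stable cylindrical process; see \cite[Section 5]{KR}. For the latter, assume that the Hilbert--Schmidt norms satisfy $\int_0^1\|e^{tA}\|_{\mathrm{HS}}^\alpha\ud t<\infty$. By the integrability criterion recalled in \cite[Section 4]{KR}, the integrals in \eqref{eq.explicit} are then the coordinates of a $U$-valued random variable. Hence the solution map between two fixed times is almost surely a bounded linear operator, and yet there is no semiflow.
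\end{example}

\begin{proof}[Proof of Theorem \ref{th.cyl}]
Suppose that such a semiflow exists for a given $\omega$. By continuity, $\Phi_{0,s}$ is given on $H_n$ by \eqref{eq.explicit}, and this is an invertible linear map of $H_n$. From $\Phi_{s,1}\circ\Phi_{0,s}=\Phi_{0,1}$ we obtain, for every $s\in[0,1)$ and $y\in H_n\cap U$,
\[
\scapro{\Phi_{s,1}(y)}{e_1}=\sum_{k=2}^ny_kY_k(s),\qquad\text{where}\quad Y_k(s):=e^{\lambda_ks}\int_{(s,1]}e^{-\lambda_1(1-r)-\lambda_kr}\ud L_k(r).
\]
Since $\Phi_{s,1}$ is continuous at the origin, $\sum_kY_k(s)^2<\infty$ for every $s\in[0,1)$. By Baire's theorem there is $m\in\N$ such that the set $\{s:\sum_kY_k(s)^2\le m^2\}$ is dense in an open interval $I$ with rational endpoints. Each $Y_k$ is right continuous, so this set contains $I$. As $\Delta Y_k(s)=-e^{-\lambda_1(1-s)}\Delta L_k(s)$, it follows that
\[
\sup_{n\ge2}\,\sup_{s\in I}\,\sum_{k=2}^n|\Delta L_k(s)|^2\le c:=4m^2e^{2\lambda_1}.
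\]
For fixed $I$ and $m$, the probability of this event is at most
\[
\exp\Big(-|I|\,\mu\Big(\Big\{u\in U:\sum_{k=2}^n\scapro{u}{e_k}^2>c\Big\}\Big)\Big)
\]
for every $n$, and so it vanishes by \eqref{eq.cyl}. There are only countably many pairs $(I,m)$, and the theorem follows.
\end{proof}

\end{document}
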